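\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ula}{{\underline{\lambda}}}
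\newcommand{\D}{\Delta}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\dual}{^{\circledast}}
\newcommand{\tr}{^{\mathsf{t}}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pr}{pr}

\title[Standard modules in symmetric affine type]{Standard Modules for KLR Algebras of Symmetric Affine Type: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of McNamara's theorem that every PBW basis of symmetric affine type is categorified by standard modules for KLR algebras. The homological statements follow from the injectivity of a single map. The imaginary root vectors are identified by computing a single coproduct.
\end{abstract}

\maketitle
\tableofcontents

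\section{Introduction}

The Khovanov-Lauda-Rouquier (KLR) algebras $R(\nu)$ of \cite{KL,Rou1} turn questions about the positive half $\f$ of a quantum group into questions about graded modules. In symmetric type, for example, the canonical basis consists of classes of indecomposable projective modules \cite{VV,Rou2}. The algebra $\f$ also has a PBW basis for each convex order on the positive roots. This paper is about the modules which correspond to those bases.

In finite type such modules were found in \cite{Kat,McN1,BKM}, and they behave like the standard objects of a highest weight category. In affine type, Kleshchev \cite{Kle} and Tingley and Webster \cite{TW} classified the simple modules in terms of semicuspidal ones. The theorem that we reprove is due to McNamara \cite[\S24]{McN2}. It concerns symmetric affine type, the ground field $\Q$ and an arbitrary convex order. To each root partition $\pi$ it attaches a standard module $\D(\pi)$ and a proper standard module $\oD(\pi)$, and it asserts that
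\[
[\D(\pi)]=E_\pi,\qquad
\Ext^i(\D(\pi),\oD(\sigma)\dual)=
\begin{cases}\Q&\text{if $i=0$ and $\pi=\sigma$,}\\ 0&\text{otherwise.}\end{cases}
\]
Here $E_\pi$ is the algebraically defined PBW monomial, whose imaginary factor is a product of Schur functions in the elements of Beck, Chari and Pressley \cite{BCP}. Moreover the heads of the modules $\oD(\pi)$ are the simple modules, projective modules have standard flags obeying BGG reciprocity, and the canonical basis expands positively in the PBW basis. The complete statement is Theorem \ref{main}.

The proof in \cite{McN2} builds the standard modules by induction on the height of a root, using minimal pairs and growth estimates. It then decomposes the imaginary ones under an action of symmetric groups, and finds their classes with the help of affine MV polytopes. Kleshchev and Muth \cite{KM} extended the homological statements to large positive characteristic. The closest later work is by Murata. In \cite{Mur1} he obtains the stratification in every affine type and every characteristic, from determinantial modules, $R$-matrices and the categorification of highest weight modules. In \cite{Mur2} he extends the imaginary character formula by the method of \cite{McN2}, combined with reflection functors and a Schur-Weyl duality. His results are more general than ours. Our aim is a simpler proof in the original setting, and it has two steps.

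The first step is Lemma \ref{key}: a nonzero submodule of a module induced from semicuspidal algebras cannot be killed by the inducing idempotent. The reason is that a product of two intertwiners is a polynomial which is visibly not a zero divisor. The stratification of $R(\nu)$ follows at once. Nothing needs to be known about the structure of the semicuspidal algebras, and real and imaginary roots are treated alike. Injectivity of $R$-matrices is also a main tool in \cite{Mur1}, where it is applied to affinisations of simple modules. We apply it to the semicuspidal algebras themselves, in imitation of the Euler class argument of Atiyah and Bott \cite{AB}.

The second step takes place in $\f$. For real root vectors $c$ and $b$ whose weights add up to $\de$, and which are attached to a simple root of the finite root system, we project $c^{(n)}b^{(n)}$ to the imaginary part of $\f$. A norm computation shows that the projection is the class of one standard module. The coproduct of $c^{(n)}b^{(m)}$ shows that these projections behave like complete symmetric functions, and that they satisfy the recursion of \cite{BCP}. For $\widehat{\mathfrak{sl}}_2$ this description of the imaginary root vectors was obtained in the Hall algebra of the Kronecker quiver by McGerty \cite{McG}, following Zhang \cite{Zha}. The passage to Schur functions is modelled on Zelevinsky's argument \cite{Zel}.

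No result of \cite{McN2} or of the later papers is assumed. Besides standard material on root systems and symmetric functions, we use only the general facts recalled in \S\S\ref{sec:f}--\ref{sec:klr}, which hold in every symmetric Kac-Moody type. The two deep ones are the categorification of the canonical basis and Lusztig's theorem that the braid group action respects that basis.

\section{Preliminaries}

Fix a Cartan datum $(I,\cdot)$ of symmetric affine type, with Kac-Moody algebra $\g$, Weyl group $W$ and positive roots $\Phi^+\subset\N I$. The simple root attached to $i\in I$ is written $\al_i$ or simply $i$. The following facts are in \cite{Kac}.

The positive imaginary roots are the multiples $n\de$ of one root $\de$. They have multiplicity $|I|-1$ and are orthogonal to all roots. Real roots satisfy $\al\cdot\al=2$. If two roots satisfy $\al\cdot\be<0$ then $\al+\be$ is a root. Under the projection $p\colon\Z I\to\Z I/\Z\de$, the real roots form the preimage of a finite root system $\Phi_f$. The positive roots above $a\in\Phi_f$ are $\tilde a+k\de$ with $k\geq0$, where $\tilde a$ is the lowest one, and $\tilde a+\widetilde{-a}=\de$. We write $\Psi$ for the set consisting of $\de$ and the positive real roots.

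Let $\Lambda$ be the Hopf algebra of symmetric functions over $\Z$ \cite[Ch.~I]{Mac}, and let $\Omega$ be a finite set. The ring $\Lambda^{\otimes\Omega}$ is freely generated by the complete symmetric functions $h_n^\om$, for $n\geq1$ and $\om\in\Omega$. Its coproduct sends $h^\om_n$ to $\sum_a h^\om_a\otimes h^\om_{n-a}$, and is adjoint to the product under the Hall inner product $(\cdot,\cdot)$. A multipartition $\ula=\{\la_\om\}_{\om\in\Omega}$ determines a monomial $h_\ula$ and a Schur function $s_\ula=\prod_\om\det(h^\om_{(\la_\om)_i-i+j})$. The $s_\ula$ form an orthonormal basis, and $(s_\ula,h_\ula)=1$.

\section{Convex Orders and Kostant Partitions}\label{sec:convex}

\begin{definition}
A convex order is a total preorder $\preceq$ on $\Phi^+$ in which two roots are equivalent exactly when they are proportional, and in which $\al+\be$ lies weakly between $\al$ and $\be$ whenever all three are positive roots.
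\end{definition}

Fix a convex order for the rest of the paper. It restricts to a total order on $\Psi$. From now on, roots which are compared or summed are positive. The first two lemmas are well known, compare \cite[\S3]{McN2}.

\begin{lemma}\label{cones}
Let $\al\in\Psi$. If a sum of roots $\preceq\al$ equals a sum of roots $\succeq\al$, then every root in the two sums is a multiple of $\al$.
\end{lemma}

\begin{proof}
Let $\Phi^+=X\sqcup Y$, with every element of $X$ strictly below every element of $Y$. We claim that there is no equality $\sum\be_a=\sum\ga_b$ of nonempty sums with $\be_a\in X$ and $\ga_b\in Y$. Otherwise choose one of least height, and then with fewest terms. Two terms on the same side pair nonnegatively, since if not we could replace them by their sum. One of $X$ and $Y$ consists of real roots, and by symmetry we may suppose that it is $X$. Then $\be_1\cdot\sum\ga_b=\be_1\cdot\sum\be_a>0$, so $\ga_b-\be_1$ is a positive or negative root for some $b$. By convexity, either $\ga_b-\be_1\in Y$ or $\be_1-\ga_b\in X$. In both cases cancellation gives an equality of smaller height. This proves the claim.

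Now write the equality of the lemma as $x+m\al=y+n\al$, where $x$ is a sum of roots $\prec\al$ and $y$ is a sum of roots $\succ\al$. Cancel $\min(m,n)\al$ and apply the claim to get $x=y=0$.
\end{proof}

\begin{lemma}
There is a positive system $\Phi_f^+$ in $\Phi_f$ such that a positive real root $\al$ satisfies $\al\succ\de$ if and only if $p(\al)\in\Phi_f^+$.
\end{lemma}

\begin{proof}
As $\al+\de$ lies between $\al$ and $\de$, the side of $\de$ on which $\al$ lies depends only on $p(\al)$. The roots $\tilde a$ and $\widetilde{-a}$ lie on opposite sides, because their sum is $\de$. By convexity, the image of the roots $\succ\de$ is closed under those sums which lie in $\Phi_f$.
\end{proof}

Let $\Omega$ be the set of fundamental coweights of $\Phi_f^+$, regarded as linear forms on $\Z I$ vanishing at $\de$. If $a$ is the simple root dual to $\om\in\Omega$, put $\om_+=\tilde a$ and $\om_-=\de-\om_+$. The form $\eta=\sum_{\om\in\Omega}\om$ satisfies
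\begin{equation}\label{eta}
\eta(\al)\geq1\ \text{ for }\al\succ\de,\qquad \eta(\de)=0,\qquad \eta(\al)\leq-1\ \text{ for }\al\prec\de.
\end{equation}

\begin{lemma}\label{chamber}
Let $\al\prec\de$ and $n\geq1$. There are $w\in W$ and $i\in I$ such that $w\al_i=\al$ and, for all $\be\in\Phi^+$ with $n\al-\be\in\N I$,
\begin{equation}\label{adapted}
w^{-1}\be\text{ is negative}\iff\be\prec\al.
\end{equation}
\end{lemma}

\begin{proof}
Let $S$ consist of $\de$ and the finitely many roots $\be$ in question. Consider the vectors $\be$ for $\be\in S$ with $\be\succ\al$, and $-\be$ for $\be\in S$ with $\be\prec\al$. By Lemma \ref{cones}, no nontrivial nonnegative combination of them is a multiple of $\al$. So some linear form $g$ on $\R I$ vanishes at $\al$ and is positive on all of them. After perturbing it, we may assume that $g$ vanishes at no root other than $\pm\al$.

Since $g(\de)>0$, the form $g$ is negative on only finitely many positive roots. Hence $g=g_0\circ w^{-1}$ for some $w\in W$ and some $g_0$ which is nonnegative on $I$ \cite[Proposition 3.12]{Kac}. Exactly one positive root is killed by $g_0$, so this root is a simple root $\al_i$. Replacing $w$ by $ws_i$ if necessary, we have $w\al_i=\al$. For $\be\in\Phi^+$, the root $w^{-1}\be$ is negative exactly when $g(\be)<0$.
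\end{proof}

A \emph{root sequence} of $\nu\in\N I$ is a sequence $\xi=(\xi_1,\dots,\xi_k)$ with sum $\nu$, where $\xi_a=m_a\be_a$ with $m_a\geq1$ and $\be_a\in\Psi$. It is a \emph{Kostant partition} if $\be_1\succ\dots\succ\be_k$. Declare $m\be$ to be larger than $m'\be'$ if $\be\succ\be'$, or if $\be=\be'$ and $m>m'$. We order the finitely many root sequences of $\nu$ lexicographically, and denote this total order by $<$.

Many statements below have a \emph{mirror image}, obtained by reversing $\prec$ and reading all words and sequences from right to left. It is proved in the same way as the original.

\section{The Algebra $\f$}\label{sec:f}

Put $\A=\Z[q,q^{-1}]$ and $[n]=(q^n-q^{-n})/(q-q^{-1})$. Let $\f=\bigoplus_{\nu\in\N I}\f_\nu$ be the integral form of Lusztig's algebra \cite{Lus1}, with $q=v^{-1}$. It is generated over $\A$ by the divided powers $\theta_i^{(n)}$. Write $F=\Q(q)\otimes_\A\f$. The coproduct $r\colon\f\to\f\otimes\f$ makes each $\theta_i$ primitive, and is multiplicative for the product
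\[
(x\otimes y)(x'\otimes y')=q^{-\mu\cdot\la}xx'\otimes yy'\qquad(y\in\f_\mu,\ x'\in\f_\la).
\]
Its component in $\f_\la\otimes\f_\mu$ is $r_{\la,\mu}$. The nondegenerate symmetric form on $F$ is determined by $\langle1,1\rangle=1$, $\langle\theta_i,\theta_j\rangle=\de_{ij}/(1-q^2)$ and $\langle x,yz\rangle=\langle r(x),y\otimes z\rangle$.

At $q=1$ the free $\A$-module $\f$ specialises to the enveloping algebra of $\g^+$. So the classical PBW theorem gives
\begin{align}
F_\nu&=\sum_\xi F_{\xi_1}\cdots F_{\xi_k},\label{span}\\
\sum_\nu(\dim F_\nu)\,t^\nu&=\prod_{\al\in\Psi\setminus\{\de\}}(1-t^\al)^{-1}\prod_{n\geq1}(1-t^{n\de})^{-|\Omega|},\label{dim}
\end{align}
where $\xi$ runs over the Kostant partitions of $\nu$.

Let $\B$ be the canonical basis and $\B^*$ its dual basis. By \cite[Ch.~14]{Lus1},
\begin{equation}\label{almost}
\langle b,b'\rangle\in\de_{bb'}+q\Z[[q]]\qquad(b,b'\in\B).
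\end{equation}

Let $T_j$ be the automorphism $T''_{j,1}$ of the quantum group \cite[Ch.~37]{Lus1}, so that
\[
T_j\theta_i=\sum_{a+b=-i\cdot j}(-q)^b\theta_j^{(a)}\theta_i\theta_j^{(b)}\qquad(i\neq j).
\]
At $q=1$ it becomes an automorphism of $\g$ lifting $s_j$. Put $K_j=(F\theta_j)^\perp$ and $K_j'=(\theta_jF)^\perp$.

\begin{theorem}[Lusztig]\label{braid}
The spaces $K_j$ and $K'_j$ are subalgebras, and $F=K_j\oplus F\theta_j=K'_j\oplus\theta_jF$. The map $T_j$ restricts to an isometric algebra isomorphism $K'_j\to K_j$, which acts on weights by $s_j$ and takes $\B^*\cap K'_j$ onto $\B^*\cap K_j$.
\end{theorem}

The assertion about $\B^*$ is \cite[Theorem 1.2]{Lus2} in dual form. The rest is in \cite[\S\S38.1--38.2]{Lus1}.

\begin{remark}
These conventions are dictated by the grading of the KLR algebra. The formulas displayed in \cite[\S\S4, 9]{McN2} have the opposite exponent in the twisted product, and interchange $T_j$ with $T_j^{-1}$. Ours agree with the exact sequences of \cite[\S16]{McN2}, which give the root vector $\theta_j\theta_i-q\theta_i\theta_j$ when $i\cdot j=-1$ and $\al_j\prec\al_i$.
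\end{remark}

\section{KLR Algebras}\label{sec:klr}

Choose an orientation of the Dynkin diagram. Set $Q_{ii}=0$ and, for $i\neq j$, let $Q_{ij}(u,v)=\prod_{i\to j}(u-v)\prod_{j\to i}(v-u)$. For $\nu$ of height $n$, the $\Q$-algebra $R(\nu)$ is generated by orthogonal idempotents $e_\ii$ with sum $1$, indexed by the words $\ii=i_1\cdots i_n$ of weight $\nu$, together with $y_1,\dots,y_n$ and $\tau_1,\dots,\tau_{n-1}$. The $y_a$ commute with each other and with the $e_\ii$. The other relations are
\begin{gather*}
\tau_ae_\ii=e_{s_a\ii}\tau_a,\qquad \tau_a\tau_b=\tau_b\tau_a\ \ (|a-b|>1),\qquad \tau_a^2e_\ii=Q_{i_ai_{a+1}}(y_a,y_{a+1})e_\ii,\\
(\tau_ay_b-y_{s_a(b)}\tau_a)e_\ii=\de_{i_ai_{a+1}}(\de_{b,a+1}-\de_{b,a})e_\ii,\\
(\tau_{a+1}\tau_a\tau_{a+1}-\tau_a\tau_{a+1}\tau_a)e_\ii=\de_{i_ai_{a+2}}\frac{Q_{i_ai_{a+1}}(y_a,y_{a+1})-Q_{i_ai_{a+1}}(y_{a+2},y_{a+1})}{y_a-y_{a+2}}e_\ii.
\end{gather*}
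The grading is $\deg y_a=2$ and $\deg\tau_ae_\ii=-i_a\cdot i_{a+1}$. All modules are graded, and $q$ raises degrees by one. The antiautomorphism fixing the generators turns a left module $M$ into a right module $M\tr$, and makes the graded dual $M\dual$ a left module.

Choosing a reduced expression for each $w\in S_n$ defines elements $\tau_w$. The elements $\tau_wy_1^{a_1}\cdots y_n^{a_n}e_\ii$ form a basis \cite[Theorem 2.5]{KL}. Modulo basis elements with $\ell(w)<l$, a product of $l$ generators $\tau_a$ is $\tau_x$ if it comes from a reduced expression of $x$, and is zero if the expression is not reduced.

For a sequence $\xi=(\xi_1,\dots,\xi_k)$ in $\N I$ with sum $\nu$, concatenation embeds $R_\xi=R(\xi_1)\otimes\dots\otimes R(\xi_k)$ in $R(\nu)$. Its unit maps to an idempotent $1_\xi$. Put $\Res_\xi M=1_\xi M$ and $\Ind V=R(\nu)1_\xi\otimes_{R_\xi}V$, and write $M_1\circ\dots\circ M_k$ for $\Ind(M_1\boxtimes\dots\boxtimes M_k)$. The right $R_\xi$-module $R(\nu)1_\xi$ is free, and
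\begin{equation}\label{shuffle}
\Ind V=\bigoplus_w\tau_w\otimes V,
\end{equation}
where $w$ runs over the shortest coset representatives for the Young subgroup $S_\xi$. The vector $\tau_w\otimes e_\ii v$ is fixed by $e_{w\ii}$, and $w\ii$ is a shuffle of the $k$ blocks of $\ii$.

The algebra $R(\nu)$ is Noetherian, its grading is bounded below, and its graded pieces are finite dimensional. Every simple module is finite dimensional and absolutely irreducible, has a projective cover, and has a unique self-dual shift \cite{KL}.

\begin{theorem}\cite[\S3]{KL}\label{categorification}
The split Grothendieck group of finitely generated projective modules over all the $R(\nu)$ is isomorphic to $\f$, with $[R(\nu)e_\ii]=\theta_{i_1}\cdots\theta_{i_n}$. The formula
\[
\langle[P],[M]\rangle=\dim_q\,P\tr\otimes_{R(\nu)}M\qquad(P\text{ projective})
\]
holds for projective $M$, and defines $[M]\in\Q((q))\otimes_\A\f$ for every finitely generated $M$. We have $[M\circ N]=[M][N]$ and $[\Res_{\la,\mu}M]=r_{\la,\mu}[M]$.
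\end{theorem}

If $P$ is the projective cover of a self-dual simple module $L$, then $\langle[P],[M]\rangle$ is the graded composition multiplicity $[M:L]$.

\begin{theorem}\cite{VV,Rou2}\label{vv}
The classes of the projective covers of the self-dual simple modules form $\B$. Equivalently, the classes of the self-dual simple modules form $\B^*$.
\end{theorem}

Define $\varphi_ae_\ii$ to be $(\tau_ay_a-y_a\tau_a)e_\ii$ if $i_a=i_{a+1}$, and $\tau_ae_\ii$ otherwise.

\begin{lemma}\cite[Lemma 1.3.1]{KKK}\label{intertwiners}
The $\varphi_a$ satisfy the braid relations, and so define elements $\varphi_w$ for $w\in S_n$. We have $\varphi_we_\ii=e_{w\ii}\varphi_w$ and $\varphi_wy_a=y_{w(a)}\varphi_w$. If $w(a+1)=w(a)+1$ then $\varphi_w\tau_a=\tau_{w(a)}\varphi_w$. Finally,
\[
\varphi_{w^{-1}}\varphi_we_\ii=\prod_{a<b,\ w(a)>w(b),\ i_a\neq i_b}Q_{i_ai_b}(y_a,y_b)\,e_\ii.
\]
\end{lemma}

\section{Semicuspidal Modules}\label{sec:semicuspidal}

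The results of this section go back to \cite{Kle,TW}, see also \cite[\S8]{McN2}. If $1_{\la,\mu}M\neq0$, we call $\la$ a \emph{prefix} and $\mu$ a \emph{suffix} of $M$.

\begin{definition}
Let $\al\in\Psi$. An $R(n\al)$-module is semicuspidal if each of its prefixes is a sum of roots $\preceq\al$ and each of its suffixes is a sum of roots $\succeq\al$.
\end{definition}

The semicuspidal modules are the modules over the quotient $C(n\al)$ of $R(n\al)$ by the ideal generated by the forbidden idempotents $1_{\la,\mu}$. For a root sequence $\xi$, put $C_\xi=C(\xi_1)\otimes\dots\otimes C(\xi_k)$.

\begin{lemma}\label{exists}
Every nonzero $R(\nu)$-module $M$ has $1_\xi M\neq0$ for some Kostant partition $\xi$.
\end{lemma}

\begin{proof}
We may assume that $M$ is simple. By \eqref{span}, the nonzero class $[M]$ pairs nontrivially with some $F_{\xi_1}\cdots F_{\xi_k}$. Then $[\Res_\xi M]\neq0$.
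\end{proof}

\begin{lemma}\label{criterion}
The following are equivalent for an $R(n\al)$-module $M$.
\begin{enumerate}
\item $M$ is semicuspidal.
\item No positive multiple of a root $\succ\al$ is a prefix of $M$.
\item No positive multiple of a root $\prec\al$ is a suffix of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{cones}, (1) implies (2). Assume (2), and let $1_{\la,\mu}M\neq0$ with $\la,\mu\neq0$. Applying Lemma \ref{exists} to the action of $R(\la)$ on this space gives a Kostant partition of $\la$ whose first term is a prefix of $M$. So every prefix is a sum of roots $\preceq\al$. Likewise $\mu$ has a Kostant partition whose last term $m\ga$ is a suffix of $M$. Then $n\al-m\ga$ is a sum of roots $\preceq\al$, so $\ga\succeq\al$ by Lemma \ref{cones}. This proves (1). The equivalence of (1) and (3) is the mirror image.
\end{proof}

\begin{corollary}\label{closed}
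Fix $\al\in\Psi$. If $M$ and $N$ are semicuspidal modules for $R(a\al)$ and $R(b\al)$, then $M\circ N$ is semicuspidal. If $M$ is a semicuspidal $R((a+b)\al)$-module, then $\Res_{a\al,b\al}M$ is semicuspidal in each factor.
\end{corollary}

\begin{proof}
The first statement follows from \eqref{shuffle}. For the second, use condition (2) above for the first factor and condition (3) for the second.
\end{proof}

\begin{lemma}\label{hn}
Let $M$ be a nonzero $R(\nu)$-module, and let $\xi$ be the largest root sequence with $1_\xi M\neq0$. Then $\xi$ is a Kostant partition and $1_\xi M$ is a $C_\xi$-module.
\end{lemma}

\begin{proof}
Every word is a root sequence, so $\xi$ exists. Write $\xi_a=m_a\be_a$. Suppose that $1_\xi M$ is not semicuspidal in the factor $a$. By Lemma \ref{criterion} we can replace $\xi_a$ by a multiple of a root $\succ\be_a$ followed by a word, without killing $M$. This contradicts maximality.

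Suppose that $\be_a\preceq\be_{a+1}$. By Lemma \ref{exists} we can replace the pair $\xi_a,\xi_{a+1}$ by some Kostant partition $\zeta$ of $\xi_a+\xi_{a+1}$, without killing $M$. By maximality, the first root of $\zeta$ is $\preceq\be_a$, and hence all its roots are. Lemma \ref{cones} shows that $\zeta$ has just one term, a multiple of $\be_a$. This term is larger than $\xi_a$, again a contradiction.
\end{proof}

\begin{lemma}\label{mackey}
Let $\xi$ be a Kostant partition and $V$ a $C_\xi$-module. Then $1_\xi\Ind V=1\otimes V$, and $1_\zeta\Ind V=0$ for all root sequences $\zeta>\xi$.
\end{lemma}

\begin{proof}
Write $\xi_a=m_a\be_a$. Suppose that $\zeta\geq\xi$ and that $1_\zeta$ fixes a nonzero vector $\tau_w\otimes e_\ii v$ as in \eqref{shuffle}. Then $\zeta_1=\la_1+\dots+\la_k$, where $\la_a$ is the weight of an initial segment of block $a$ of $\ii$, and so is a sum of roots $\preceq\be_a$. But $\zeta_1$ is a multiple of a root $\succeq\be_1$. By Lemma \ref{cones}, this root is $\be_1$ and $\la_a=0$ for $a>1$. As $\zeta\geq\xi$, it follows that $\zeta_1=\la_1=\xi_1$, and $w$ fixes the first block. Repeating the argument on the remaining blocks gives $\zeta=\xi$ and $w=1$.
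\end{proof}

\section{The Stratification}\label{sec:strat}

\begin{lemma}\label{key}
Let $\xi$ be a Kostant partition. Every nonzero submodule $N$ of $\Ind C_\xi$ satisfies $1_\xi N\neq0$.
\end{lemma}

\begin{proof}
Let $\xi'$ be the reverse of $\xi$, and write $x\mapsto x'$ for the reversal of tensor factors. Let $u\in S_n$ move the blocks of $\xi$ to the blocks of $\xi'$, keeping the order inside each block. We embed $\Ind C_\xi$ in $\Ind C_{\xi'}$, and then find the required vector in the larger module.

By Lemma \ref{intertwiners}, $\varphi_ux=x'\varphi_u$ and $\varphi_{u^{-1}}x'=x\varphi_{u^{-1}}$ for $x\in R_\xi$. So there are homomorphisms
\[
\Ind C_\xi\xrightarrow{\ \rho\ }\Ind C_{\xi'}\xrightarrow{\ \rho'\ }\Ind C_\xi,\qquad
\rho(1\otimes v)=\varphi_{u^{-1}}\otimes v',\quad \rho'(1\otimes v')=\varphi_u\otimes v.
\]
Their composite sends $\tau_w\otimes v$ to $\tau_w\otimes Gv$, where $G=\varphi_{u^{-1}}\varphi_u1_\xi\in R_\xi$. Up to sign, $Ge_\ii$ is $e_\ii$ times a product of differences $y_a-y_b$, with $a$ and $b$ in different blocks.

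Take indeterminates $t_1,\dots,t_k$, and substitute $y_a+t_c$ for $y_a$ whenever $a$ is in block $c$. This substitution respects the relations of $R_\xi$ and fixes the idempotents $e_\ii$. So it defines an algebra homomorphism $\iota\colon C_\xi\to C_\xi[t_1,\dots,t_k]$, which is injective as we see by putting $t_c=0$. The part of $\iota(Ge_\ii)$ of highest degree in the $t_c$ is $e_\ii$ times a nonzero polynomial with scalar coefficients, namely a signed product of differences $t_c-t_d$. Thus $\iota(G)\iota(v)\neq0$ whenever $v=e_\ii v\neq0$. As $G$ commutes with the $e_\ii$, left multiplication by $G$ on $C_\xi$ is injective. By \eqref{shuffle}, $\rho$ is injective.

Now take a nonzero vector $x=\sum_w\tau_w\otimes v_w$ in $\rho(N)$, and choose $w$ of greatest length with $v_w\neq0$. The longest of the coset representatives for $S_{\xi'}$ is $u^{-1}$, and $u^{-1}=zw$ for some $z$ with $\ell(u^{-1})=\ell(z)+\ell(w)$. In its coset, $u^{-1}$ is the only element of length at most $\ell(u^{-1})$. Therefore the component of $\tau_zx$ in the summand $\tau_{u^{-1}}\otimes C_{\xi'}$ is $\tau_{u^{-1}}\otimes v_w$. The idempotent $1_\xi$ preserves every summand and is the identity on this one. Hence $\rho(1_\xi N)=1_\xi\rho(N)\neq0$.
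\end{proof}

\begin{remark}
The substitution $\iota$ is the spectral parameter of \cite{KKK}. The last paragraph is the mechanism behind the isomorphism of Lauda and Vazirani \cite[Theorem 2.2]{LV} between induction and coinduction.
\end{remark}

Let $J_{>\xi}$ and $J_{\geq\xi}$ be the two-sided ideals of $R(\nu)$ generated by the $1_\zeta$, for Kostant partitions $\zeta>\xi$ and $\zeta\geq\xi$ respectively. They form a finite chain starting at $0$, which ends at $R(\nu)$ by Lemma \ref{exists}. The next theorem says that this is a stratification in the sense of Cline, Parshall and Scott \cite{CPS}.

\begin{theorem}\label{strat}
Let $\xi$ be a Kostant partition of $\nu$. Put $A=R(\nu)/J_{>\xi}$ and let $e$ be the image of $1_\xi$.
\begin{enumerate}
\item We have $Ae=\Ind C_\xi$ and $eAe=C_\xi$.
\item For every finitely generated projective $R(\nu)$-module $P$, there is a finitely generated projective $C_\xi$-module $V$ with $J_{\geq\xi}P/J_{>\xi}P\cong\Ind V$.
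\end{enumerate}
\end{theorem}

\begin{proof}
Both $Ae$ and $\Ind C_\xi$ are quotients of $R(\nu)1_\xi$. By Lemma \ref{hn} applied to the module $A$, the kernel of $R_\xi\to C_\xi$ kills $eA$. So $Ae$ is a quotient of $\Ind C_\xi$. By Lemma \ref{mackey}, $J_{>\xi}$ kills $\Ind C_\xi$. So the two quotients coincide. Lemma \ref{mackey} now gives $eAe=C_\xi$.

By \eqref{shuffle}, $Ae$ is free of finite rank as a right $C_\xi$-module. Applying the antiautomorphism, $eA$ is free of finite rank as a left $C_\xi$-module. Thus the source of the surjective multiplication map
\[
Ae\otimes_{eAe}eA\longrightarrow AeA
\]
is a finite direct sum of shifts of $\Ind C_\xi$. The map is bijective after multiplying on the left by $e$, so its kernel is killed by $e$. The projection of the kernel to each summand is zero by Lemma \ref{key}, so the map is an isomorphism. This proves (2) for $P=R(\nu)$, with $V=eA$. The isomorphism is natural in $P$, with $V=e(P/J_{>\xi}P)$, and so passes to direct sums and summands.
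\end{proof}

\section{Standard Modules}\label{sec:standard}

A \emph{root partition} $\pi$ of $\nu$ is a Kostant partition $\xi$ of $\nu$, called its \emph{type}, together with a self-dual simple semicuspidal $R(\xi_a)$-module $L_a$ for each $a$, taken up to isomorphism. Let $\D(L_a)$ be the projective cover of $L_a$ as a $C(\xi_a)$-module. The proper standard and standard modules are
\[
\oD(\pi)=L_1\circ\dots\circ L_k,\qquad \D(\pi)=\D(L_1)\circ\dots\circ\D(L_k).
\]
Write $\sigma<\pi$ if the type of $\sigma$ is smaller than that of $\pi$ both in the lexicographic order and in its mirror image. This is the bilexicographic order of \cite{McN2}. A \emph{$\D$-flag} is a finite filtration whose subquotients are shifts of standard modules.

\begin{theorem}\label{simples}
The module $\oD(\pi)$ has a simple self-dual head $L(\pi)$, and every self-dual simple module is $L(\pi)$ for exactly one $\pi$. We have $[\oD(\pi):L(\pi)]=1$, and all other composition factors are shifts of modules $L(\sigma)$ with $\sigma<\pi$. The projective cover $P(\pi)$ of $L(\pi)$ surjects onto $\D(\pi)$, and the kernel has a $\D$-flag in which only larger types occur.
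\end{theorem}

\begin{proof}
Use the notation of Theorem \ref{strat}. By Lemma \ref{hn}, each simple $R(\nu)$-module $L$ is an $A$-module with $eL\neq0$ for exactly one $\xi$. As for any idempotent, $L\mapsto eL$ is a bijection from these modules to the simple $eAe$-modules, and $L$ is the head of $Ae\otimes_{eAe}eL=\Ind(eL)$. The bijection commutes with duality. This proves the first sentence. The second follows from Lemma \ref{mackey} and its mirror image.

Let $\pi$ have type $\xi$. The module $\D(\pi)$ is obtained by applying $Ae\otimes_{eAe}-$ to the projective cover of $eL(\pi)$. So it is the projective cover of $L(\pi)$ over $A$, that is, $P(\pi)/J_{>\xi}P(\pi)$. Theorem \ref{strat}(2) gives the flag of $J_{>\xi}P(\pi)$.
\end{proof}

\begin{theorem}\label{ext}
The space $\Ext^i(\D(\pi),\oD(\sigma)\dual)$ is $\Q$, in degree zero, if $i=0$ and $\pi=\sigma$. Otherwise it is zero.
\end{theorem}

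\begin{proof}
This space is the graded dual of $\Tor_i(\oD(\sigma)\tr,\D(\pi))$. The groups $\Tor_i(N\tr,M)$ are symmetric in $M$ and $N$, and
\[
\Tor^{R(\nu)}_i(N\tr,\Ind V)\cong\Tor^{R_\xi}_i((1_\xi N)\tr,V).
\]
If $\pi$ and $\sigma$ have different types, take $\Ind V$ to be the module of larger type and $N$ to be the other. Then $1_\xi N=0$ by Lemma \ref{mackey}, so all the groups vanish.

If the types are equal, the same isomorphism, Lemma \ref{mackey} and the K\"unneth formula reduce us to a type with one term. Then $\oD(\sigma)=L(\sigma)$. The kernel of $P(\pi)\to\D(\pi)$ is filtered by standard modules of other types, so by the first case we may replace $\D(\pi)$ by $P(\pi)$. The result is now clear.
\end{proof}

Put $D_\pi=[\D(\pi)]$ and $d_{\pi\sigma}=[\oD(\sigma):L(\pi)]$.

\begin{theorem}\label{bgg}
\begin{enumerate}
\item The graded multiplicity of $\D(\sigma)$ in any $\D$-flag of $P(\pi)$ is $d_{\pi\sigma}$.
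\item The $D_\pi$ form an $\A$-basis of $\f$, with dual basis $\{[\oD(\pi)]\}$.
\item We have $d_{\pi\sigma}\in q\N[q]$ for $\pi\neq\sigma$, and $\langle D_\pi,D_\sigma\rangle\in\de_{\pi\sigma}+q\Z[[q]]$ for all $\pi,\sigma$.
\item If $\pi$ and $\sigma$ have different types, then $\langle D_\pi,D_\sigma\rangle=0$. If they have the same type, this pairing is the product of the pairings of corresponding factors.
\end{enumerate}
\end{theorem}

\begin{proof}
By the $\Tor$ form of Theorem \ref{ext}, the multiplicity in (1) is the graded dimension of $\oD(\sigma)\tr\otimes_{R(\nu)}P(\pi)$, which is $d_{\pi\sigma}$. Thus
\[
[P(\pi)]=\sum_\sigma d_{\pi\sigma}D_\sigma,\qquad [\oD(\sigma)]=\sum_\pi d_{\pi\sigma}[L(\pi)].
\]
The matrix $(d_{\pi\sigma})$ is unitriangular over $\A$, and the $[P(\pi)]$ and $[L(\pi)]$ are dual bases. This gives (2).

Since $\oD(\sigma)$ is a quotient of $P(\sigma)$, the polynomial $d_{\pi\sigma}$ is bounded coefficientwise by $[P(\sigma):L(\pi)]=\langle[P(\pi)],[P(\sigma)]\rangle$. By Theorem \ref{vv} and \eqref{almost}, the matrix $(d_{\pi\sigma})$ therefore lies over $\N[q]$ and is the identity modulo $q$. Its inverse lies over $\Z[q]$, and (3) follows from \eqref{almost}. Part (4) follows from Lemma \ref{mackey}, because the product is adjoint to the coproduct.
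\end{proof}

\begin{corollary}\label{count}
For a positive real root $\al$ there is exactly one self-dual simple semicuspidal $R(n\al)$-module. For $R(n\de)$, the number of such modules is the number of $\Omega$-multipartitions of $n$.
\end{corollary}

\begin{proof}
Let $s(n\al)$ be the number in question. Counting root partitions shows that the series \eqref{dim} equals $\prod_{\al\in\Psi}\sum_{n\geq0}s(n\al)t^{n\al}$. Take logarithms and compare the terms on each ray.
\end{proof}

For real $\al$ we call this module $L(n\al)$, and its standard module $\D(n\al)$.

For $\al\in\Psi$, let $H_{n\al}$ be the $\A$-span of the $D_\pi$ of type $(n\al)$, with $H_0=\A$. For these $\pi$ we have $\oD(\pi)=L(\pi)$, and $\D(\pi)$ is semicuspidal. So $H_{n\al}$ is the intersection of $\f$ with the $\Q((q))$-span of the classes of the simple semicuspidal modules. By Theorem \ref{bgg}, the form is nondegenerate on $H_{n\al}$, and the orthogonal projection $\f_{n\al}\to H_{n\al}$ is
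\[
\pr(x)=\sum_{\pi\text{ of type }(n\al)}\langle x,[L(\pi)]\rangle D_\pi.
\]

\begin{lemma}\label{rigid}
Let $L_1,\dots,L_k$ be self-dual simple semicuspidal modules whose weights form a root sequence $\zeta$ of $n\al$. Put $x=[\D(L_1)]\cdots[\D(L_k)]$. Suppose that $\langle x,x\rangle\in m+q\Z[[q]]$ for an integer $m$, and that $\Res_\zeta L$ is a $C_\zeta$-module for every simple semicuspidal $R(n\al)$-module $L$. Then $\pr(x)=\sum g_\pi D_\pi$ with $g_\pi\in\N$ and $\sum g_\pi^2\leq m$.
\end{lemma}

\begin{proof}
Expand $x=\sum_\pi g_\pi D_\pi$ over all root partitions. Let $q^d$ be the lowest power occurring in any $g_\pi$. By Theorem \ref{bgg}(3), the lowest term of $\langle x,x\rangle$ is $q^{2d}$ times the sum of the squares of the coefficients of $q^d$. Hence all $g_\pi$ lie in $\Z[q]$, and $\sum g_\pi(0)^2=m$.

For $\pi$ of type $(n\al)$, we have $g_\pi=\langle[\D(L_1)]\otimes\dots\otimes[\D(L_k)],[\Res_\zeta L(\pi)]\rangle$. By hypothesis, this is the multiplicity of $L_1\boxtimes\dots\boxtimes L_k$ in the self-dual module $\Res_\zeta L(\pi)$. So $g_\pi$ has nonnegative coefficients and is invariant under $q\mapsto q^{-1}$. Being in $\Z[q]$, it is a constant.
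\end{proof}

\section{Real Root Vectors}

For $\al\prec\de$, choose $w$ and $i$ as in Lemma \ref{chamber} with $n=1$, and a reduced expression $w=s_{j_1}\cdots s_{j_l}$. The root vector is $E_\al=T_w\theta_i$, where $T_w=T_{j_1}\cdots T_{j_l}$. For $\al\succ\de$, reverse $\prec$ and use $T_j^{-1}$ in place of $T_j$. The reduced words used in \cite[\S9]{McN2} are among these choices. Put $E_\al^{(n)}=E_\al^n/[n]!$.

\begin{theorem}\label{real}
The element $E_\al$ is independent of the choices, and $[\D(n\al)]=E_\al^{(n)}$.
\end{theorem}

\begin{proof}
We treat $\al\prec\de$, the other case being the mirror image. A pair $(w,i)$ satisfying \eqref{adapted} for $n$ also satisfies it for $1$. So both statements follow if we show that $T_w\theta_i^{(n)}=[\D(n\al)]$ whenever $w\al_i=\al$ and \eqref{adapted} holds.

Let $g_0$ be the linear form with $g_0(\al_i)=0$ and $g_0(\al_j)=1$ for $j\neq i$. We claim that, for every $w$ with $w\al_i$ positive, the element $x=T_w\theta_i^{(n)}$ lies in $F$ and satisfies
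\begin{equation}\label{realclaim}
x/\langle x,x\rangle\in\B^*,\qquad x\perp F_\la F\ \text{ whenever }g_0(w^{-1}\la)>0.
\end{equation}
This is clear for $w=1$. Let $w=s_jw'$ with $w'$ shorter, so that $w'\al_i$ is positive. By induction, the claim holds for $x'=T_{w'}\theta_i^{(n)}$. The root $w'^{-1}\al_j$ is positive and is not $\al_i$, so $g_0(w'^{-1}\al_j)>0$. Hence $x'\in K'_j$. By Theorem \ref{braid}, $x=T_jx'$ lies in $K_j$ and $x/\langle x,x\rangle\in\B^*$.

Put $g=g_0\circ w^{-1}$, so that $g(\al_j)<0$. Since $F=\sum_mK_j\theta_j^m$, we have
\[
\sum_{g(\la)>0}F_\la F\ =\sum_{g(\la)>0}(K_j)_\la F\ \subset\ F\theta_j+\sum_{g(\la)>0}(K_j)_\la K_j.
\]
The element $x$ is orthogonal to $F\theta_j$. It is also orthogonal to each of the other summands, because $T_j^{-1}$ carries $(K_j)_\la K_j$ isometrically into $F_{s_j\la}F$, which is orthogonal to $x'$. This proves \eqref{realclaim}.

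Now suppose that $w\al_i=\al$ and \eqref{adapted} holds. By Theorem \ref{vv}, $x/\langle x,x\rangle$ is the class of a self-dual simple module $L$, and $g(\la)\leq0$ for each prefix $\la$ of $L$. A root $\be\succ\al$ with $n\al-\be\in\N I$ has $g(\be)>0$. So $L$ is semicuspidal by Lemma \ref{criterion}, and $L=L(n\al)$. Finally, $x$ and $[\D(n\al)]$ are both multiples of $[L]$, and both pair with it to give $1$.
\end{proof}

\section{A Rank Two Computation}\label{sec:ranktwo}

Put $H=\bigoplus_{n\geq0}H_{n\de}$, and let $r_\de$ be the sum of the components $r_{a\de,b\de}$. By Corollary \ref{closed}, $H$ is a subalgebra and $r_\de(H)\subset H\otimes H$. By \eqref{eta}, a prefix $\la$ of a semicuspidal $R(n\de)$-module has $\eta(\la)\leq0$, with equality only if $\la\in\N\de$. Therefore $r_\de\colon H\to H\otimes H$ is an algebra homomorphism, with no twist since $\de\cdot\de=0$.

Let $\mathcal N$ be the right ideal of $\f$ generated by the $\f_\la$ with $\eta(\la)>0$. It is orthogonal to $H$, and it contains $D_\pi$ whenever the first root of $\pi$ is $\succ\de$. By Lemma \ref{cones} this accounts for every type of weight $n\de$ except $(n\de)$. So $H_{n\de}$ is exactly the set of elements of $\f_{n\de}$ orthogonal to $\mathcal N$.

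In this section we fix $\om\in\Omega$ and use the abbreviations
\[
\be=\om_+,\quad\ga=\om_-,\quad b=E_\be,\quad c_s=E_{s\de-\be}\ \ (s\geq1),\quad c=c_1.
\]
Then $\ga\prec\de\prec\be$ and $\be\cdot\ga=-2$. We study the elements
\[
x_{n,m}=c^{(n)}b^{(m)},\qquad \psi_s=c_sb-q^2bc_s,\qquad \hP_n=\pr(x_{n,n}).
\]

Put $\kappa=\eta-\om$. This form is nonnegative on the roots $\succeq\de$ and nonpositive on the roots $\preceq\de$. The only real roots on which it vanishes are $\be+k\de$ and $\ga+k\de$, for $k\geq0$. It lets us compute as if $b$ and $c$ were the generators in type $\widehat{\mathfrak{sl}}_2$, which is a shadow of the face functors of \cite{MT}.

\begin{lemma}\label{coproduct}
We have $\psi_s\in H$. The sum of the components $r_{\la,\mu}(x_{n,m})$ with $\kappa(\la)=0$ is
\begin{equation}\label{rx}
\sum_{a+a'=n,\ d+d'=m}q^{2a'd-aa'-dd'}\,x_{a,d}\otimes x_{a',d'}.
\end{equation}
\end{lemma}

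\begin{proof}
By Theorem \ref{real}, $b$ and $c_s$ are classes of semicuspidal modules. Consequently every component of $r(c_s)$ other than $1\otimes c_s$ has $\eta(\la)\leq-1$, and every component of $r(b)$ other than $b\otimes1$ has $\eta(\la)=1-\eta(\mu)\leq0$. The part with $\eta(\la)>0$ is therefore $q^2b\otimes c_s$ in $r(c_sb)$, and $b\otimes c_s$ in $r(bc_s)$. These cancel in $r(\psi_s)$. So $\psi_s$ is orthogonal to $\mathcal N$, and lies in $H$.

Let $\la,\mu\neq0$. If $r_{\la,\mu}(c)\neq0$, then $\la$ is a sum of roots $\prec\de$ of smaller height than $\ga$, so $\kappa(\la)<0$. If $r_{\la,\mu}(b)\neq0$, then in the same way $\kappa(\la)=-\kappa(\mu)<0$. Thus we may find the part of $r(x_{n,m})$ with $\kappa(\la)=0$ by treating $c$ and $b$ as primitive. The quantum binomial theorem replaces $c^{(n)}$ by $\sum q^{-aa'}c^{(a)}\otimes c^{(a')}$, and similarly for $b^{(m)}$. Multiplying the two expressions gives \eqref{rx}.
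\end{proof}

\begin{lemma}\label{single}
Each $\hP_n$ is either zero or a basis vector $D_\pi$. For each $s\geq1$, we have $\pr(x_{s,s-1})=\epsilon_sc_s$ with $\epsilon_s\in\{0,1\}$.
\end{lemma}

\begin{proof}
The case $x_{0,0}=1$ is trivial, and so is $x_{1,0}=c$. For the other elements $x_{n,m}=[\D(n\ga)][\D(m\be)]$ in the statement, we check the hypotheses of Lemma \ref{rigid}. The weight of $x_{n,m}$ is a multiple of $\de$ or is the root $s\de-\be\prec\de$. By \eqref{rx} and Theorem \ref{bgg}(3),
\[
\langle x_{n,m},x_{n,m}\rangle=\langle c^{(n)},c^{(n)}\rangle\langle b^{(m)},b^{(m)}\rangle\in1+q\Z[[q]].
\]

Let $L$ be a simple semicuspidal module of this weight. Its prefixes are sums of roots $\preceq\de$, so $\kappa$ is nonpositive on them. Suppose that $\Res_{n\ga,m\be}L$ is not semicuspidal in the second factor. By Lemma \ref{criterion}, $L$ has a prefix $n\ga+k\be'$ with $k\geq1$ and $\be'\succ\be$. Then $\kappa(\be')\leq0$, which forces $\be'\in\be+\N\de$. But all such roots lie between $\de$ and $\be$, a contradiction. If the first factor is not semicuspidal, then $L$ has a prefix $n\ga-k\ga'$ with $k\geq1$ and $\ga'\prec\ga$. Then $\kappa(\ga')\geq0$, so $\ga'\in\ga+\N\de$ lies between $\ga$ and $\de$, again a contradiction.

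Lemma \ref{rigid} now shows that $\pr(x_{n,m})$ is zero or a basis vector. The only basis vector of type $(s\de-\be)$ is $c_s$.
\end{proof}

\begin{proposition}\label{recursion}
For all $n\geq1$,
\[
r_\de(\hP_n)=\sum_{a=0}^n\hP_a\otimes\hP_{n-a},\qquad [n]\hP_n=\sum_{s=1}^n\epsilon_sq^{n-s}\hP_{n-s}\psi_s.
\]
\end{proposition}

\begin{proof}
For $y,z\in H$ we have $\langle r_\de(\hP_n),y\otimes z\rangle=\langle\hP_n,yz\rangle=\langle r(x_{n,n}),y\otimes z\rangle$. The exponent in \eqref{rx} vanishes when $a=d$ and $a'=d'$. This gives the first formula.

Expand $x_{n,n-1}$ in the basis $\{D_\pi\}$. Its weight $n\de-\be$ has $\eta=-1$. So by \eqref{eta}, a Kostant partition of this weight with no root $\succ\de$ must be $((n-s)\de,s\de-\be)$ for some $1\leq s\leq n$, the first term being omitted if $s=n$. Write the part of the expansion of this type as $z_sc_s$, with $z_s\in H_{(n-s)\de}$. Then
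\begin{equation}\label{congruence}
x_{n,n-1}\equiv\sum_{s=1}^nz_sc_s\pmod{\mathcal N}.
\end{equation}
For $y\in H_{(n-s)\de}$, we compute $\langle x_{n,n-1},yc_s\rangle$ in two ways. By Theorem \ref{bgg}(4) it equals $\langle z_s,y\rangle\langle c_s,c_s\rangle$. By the term of \eqref{rx} with $a=d=n-s$, $a'=s$ and $d'=s-1$, it equals
\[
q^{n-s}\langle x_{n-s,n-s},y\rangle\langle x_{s,s-1},c_s\rangle=\epsilon_sq^{n-s}\langle\hP_{n-s},y\rangle\langle c_s,c_s\rangle.
\]
Hence $z_s=\epsilon_sq^{n-s}\hP_{n-s}$.

Multiply \eqref{congruence} on the right by $b$. The left side becomes $[n]x_{n,n}$. On the right side $z_sc_sb\equiv z_s\psi_s$, because $z_sbc_s\in\mathcal N$. Applying $\pr$ gives the second formula.
\end{proof}

\section{Symmetric Functions}

We now let $\om$ vary, and display it as a superscript. Let $H_\Z$ be the $\Z$-span of the basis vectors $D_\pi$ lying in $H$. The constant term of $\langle\cdot,\cdot\rangle$ is an inner product on $H_\Z$ for which they are orthonormal.

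\begin{proposition}\label{schur}
There is an injective ring homomorphism $\phi\colon\Lambda^{\otimes\Omega}\to H$ with $\phi(h_n^\om)=\hP_n^\om$. It maps the Schur functions $s_\ula$ bijectively to the basis vectors $D_\pi$ lying in $H$.
\end{proposition}

\begin{proof}
We have $\hP_1^\om=\pr(cb)=\psi_1^\om$. At $q=1$ this becomes the bracket of nonzero vectors in $\g_{\om_-}$ and $\g_{\om_+}$. In the loop realisation of $\g$, that bracket is a nonzero multiple of $a^\vee\otimes t$, where $a$ is the simple root dual to $\om$. So the $\hP_1^\om$ are linearly independent. By Proposition \ref{recursion}, the component of the iterated coproduct of $\hP_n^\om$ in degree $(\de,\dots,\de)$ is $(\hP_1^\om)^{\otimes n}$. For fixed $n\geq1$, the $\hP_n^\om$ are therefore nonzero and distinct. By Lemma \ref{single} they are basis vectors, and so
\begin{equation}\label{orthonormal}
\langle\hP_n^\om,\hP_n^{\om'}\rangle\in(h_n^\om,h_n^{\om'})+q\Z[[q]].
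\end{equation}

For a finite sequence $\mm$ of pairs $(\om_a,n_a)$, let $\hP_\mm$ be the ordered product of the $\hP_{n_a}^{\om_a}$, and let $h_\mm$ be the product of the $h_{n_a}^{\om_a}$. As $r_\de$ is multiplicative and adjoint to the product, Proposition \ref{recursion} gives
\[
\langle\hP_\mm,\hP_{\mm'}\rangle=\sum_{(n_{ab})}\prod_{a,b}\langle\hP_{n_{ab}}^{\om_a},\hP_{n_{ab}}^{\om'_b}\rangle,
\]
the sum being over matrices of natural numbers with row sums $n_a$ and column sums $n'_b$. The same formula computes $(h_\mm,h_{\mm'})$. So by \eqref{orthonormal},
\[
\langle\hP_\mm,\hP_{\mm'}\rangle\in(h_\mm,h_{\mm'})+q\Z[[q]].
\]
By Corollary \ref{closed} we may apply Lemma \ref{rigid}, which shows that $\hP_\mm$ is an $\N$-linear combination of the $D_\pi$. In particular it lies in $H_\Z$.

The families $\{h_\mm\}$ and $\{\hP_\mm\}$ have the same Gram matrix for two positive definite forms. Hence $h_\mm\mapsto\hP_\mm$ extends to a well defined isometric embedding $\phi\colon\Lambda^{\otimes\Omega}\to H_\Z$, which is multiplicative by construction. The vector $\phi(s_\ula)$ has norm one, so it is $\pm D_\pi$ for some $\pi$. Its inner product with $\phi(h_\ula)$ is $1$, and $\phi(h_\ula)$ has nonnegative coefficients, so the sign is positive. Distinct multipartitions give distinct $\pi$, and all $\pi$ occur by Corollary \ref{count}.
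\end{proof}

From now on we label the self-dual simple semicuspidal $R(n\de)$-modules as $L(\ula)$, in such a way that their standard modules satisfy $[\D(\ula)]=\phi(s_\ula)$.

The imaginary root vectors of \cite{BCP} and \cite[\S20]{McN2} are defined by $P_0^\om=1$ and
\[
P_n^\om=\frac1{[n]}\sum_{s=1}^nq^{n-s}\psi_s^\om P_{n-s}^\om,\qquad S_\la^\om=\det\big(P^\om_{\la_i-i+j}\big),
\]
where $P_n^\om=0$ for $n<0$. The next theorem shows in particular that the entries of the determinant commute.

\begin{theorem}\label{imaginary}
We have $P_n^\om=\phi(h_n^\om)$, and $[\D(\ula)]=\prod_{\om\in\Omega}S^\om_{\la_\om}$.
\end{theorem}

\begin{proof}
Fix $\om$. By Proposition \ref{schur}, $H$ is commutative and the $\hP_n^\om$ for $n\geq1$ are algebraically independent over $\A$. Suppose that $\epsilon_n=0$ for some $n$, and take the least such $n$. The recursion of Proposition \ref{recursion} shows that $\psi_s^\om\in\A[\hP_1^\om,\dots,\hP_s^\om]$ for $s<n$. It then shows that $[n]\hP_n^\om\in\A[\hP_1^\om,\dots,\hP_{n-1}^\om]$, which is impossible. So every $\epsilon_n$ is $1$, and $\hP_n^\om$ satisfies the recursion defining $P_n^\om$. The second statement follows by applying $\phi$ to the determinantal formula for $s_\ula$.
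\end{proof}

\section{The PBW Basis}

By Corollary \ref{count} and Proposition \ref{schur}, a root partition can now be written as
\[
\pi=(\be_1^{m_1},\dots,\be_k^{m_k},\ula,\ga_l^{n_l},\dots,\ga_1^{n_1}),\qquad \be_1\succ\dots\succ\be_k\succ\de\succ\ga_l\succ\dots\succ\ga_1.
\]
Its PBW monomial is
\[
E_\pi=E_{\be_1}^{(m_1)}\cdots E_{\be_k}^{(m_k)}\Big(\prod_{\om\in\Omega}S^\om_{\la_\om}\Big)E_{\ga_l}^{(n_l)}\cdots E_{\ga_1}^{(n_1)}.
\]

\begin{theorem}[McNamara]\label{main}
Let $\g$ be of symmetric affine type, and let $\prec$ be any convex order.
\begin{enumerate}
\item We have $[\D(\pi)]=E_\pi$. These elements form a $\Z[q,q^{-1}]$-basis of $\f$, and the classes $[\oD(\pi)]$ form the dual basis.
\item The heads $L(\pi)$ of the modules $\oD(\pi)$ are the self-dual simple modules, each occurring once. We have $[\oD(\pi):L(\pi)]=1$, and $[\oD(\pi):L(\sigma)]=0$ unless $\sigma=\pi$ or $\sigma<\pi$.
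\item The space $\Ext^i(\D(\pi),\oD(\sigma)\dual)$ is $\Q$ if $i=0$ and $\pi=\sigma$, and is zero otherwise.
\item The projective cover $P(\pi)$ has a $\D$-flag, in which $\D(\sigma)$ has graded multiplicity $[\oD(\sigma):L(\pi)]$.
\item The canonical basis consists of the elements $[P(\pi)]$, and
\[
[P(\pi)]\in E_\pi+\sum_{\sigma>\pi}q\N[q]\,E_\sigma.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Taking classes is multiplicative, so Theorems \ref{real} and \ref{imaginary} give $[\D(\pi)]=E_\pi$. Everything else is contained in Theorems \ref{vv}, \ref{simples}, \ref{ext} and \ref{bgg}.
\end{proof}

In \cite{McN2} the factors of a standard module are constructed as summands of induction powers. We finish by recovering that description. Write $\D(\om)$ for the module $\D(\ula)$ where $\ula$ is a single box in position $\om$. Let $f_\ula$ be the product of the dimensions of the Specht modules indexed by the $\la_\om$.

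\begin{corollary}
Let $\al$ be a positive real root. Then
\[
L(n\al)\cong q^{\binom n2}L(\al)^{\circ n},\qquad \D(\al)^{\circ n}\cong[n]!\,\D(n\al).
\]
An induction product containing $n_\om$ copies of $\D(\om)$ for each $\om$, in any order, is isomorphic to $\bigoplus_\ula\D(\ula)^{\oplus f_\ula}$. The sum is over multipartitions with $|\la_\om|=n_\om$ for all $\om$.
\end{corollary}

\begin{proof}
The proof of Theorem \ref{real} gives
\[
[L(n\al)]=E_\al^{(n)}/\langle\theta_i^{(n)},\theta_i^{(n)}\rangle=E_\al^{(n)}\prod_{k=1}^n(1-q^{2k})=q^{\binom n2}[L(\al)]^n,
\]
and a module with the class of a simple module is isomorphic to it. By Corollary \ref{closed} and adjunction, induction sends projective modules over the semicuspidal algebras of a fixed root to modules of the same kind. Such modules are determined by their classes. So the other statements follow from $E_\al^n=[n]!E_\al^{(n)}$ and $\prod_\om(h_1^\om)^{n_\om}=\sum_\ula f_\ula s_\ula$.
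\end{proof}

\begin{remark}
The characteristic of the ground field enters only through Theorem \ref{vv}, which is first used in Theorem \ref{bgg}(3). So Theorems \ref{strat}, \ref{simples} and \ref{ext} and BGG reciprocity are proved above over every field, with root partitions understood as in \S\ref{sec:standard}. For our polynomials $Q_{ij}$, this gives another proof of the stratification in \cite{KM,Mur1}.
\end{remark}

\end{document}
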